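\documentclass[10pt]{article}
\usepackage{theorem,amsmath,amsfonts,latexsym}
\theorembodyfont{\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\re}{\mathrm{Re}\,}

\begin{document}

\title{\large\textbf{Limiting degree distributions in the erased configuration model}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Give $n$ vertices independent numbers of stubs with distribution $F$, pair the stubs at random, and erase loops and multiple edges. Britton, Deijfen and Martin-L\"of showed that the degree distribution of the resulting simple graph tends to $F$ when $F$ has finite mean. We determine, with no assumption on $F$, when a limit exists and what it is. The limit is $F$ if and only if the truncated mean of $F$ is slowly varying. The empirical degree distribution has a limit in law if and only if the truncated mean is regularly varying. For the degree of a randomly chosen vertex the corresponding statement is false, and we find all the exceptions: they are mixtures of geometric distributions whose parameters form a geometric progression.
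\end{abstract}

\section{Introduction}

\noindent The configuration model \cite{Bol} builds a random multigraph by attaching stubs to the vertices and joining the stubs in pairs. Deleting the loops and replacing each multiple edge by a single edge gives a simple graph, the \emph{erased configuration model}. When the numbers of stubs are drawn independently from a distribution $F$, this is a standard way of generating a simple graph with degree distribution close to $F$. Erasing lowers some degrees, however, so two questions arise. For which $F$ does the method deliver $F$ in the limit of large graphs? And for which $F$ does it deliver any limit at all?\medskip

\noindent Britton, Deijfen and Martin-L\"of \cite[Theorem 2.1]{BDM} proved that finite mean is enough for the limit to be $F$, both for the degree of a random vertex and for the empirical degree distribution. Versions for deterministic degree sequences and for directed graphs are given in \cite[Chapter 7]{H} and \cite{CO}, and the number of erased edges is bounded in \cite{HL}. For tails $1-F(x)\sim cx^{-\alpha}$ with $0<\alpha<1$, it is argued heuristically in \cite{BDM} that the limit differs from $F$. Bhamidi, van der Hofstad and Hooghiemstra \cite{BHH} described the limiting degree in this case as the number of distinct values in a sample from a Poisson--Dirichlet distribution; see also \cite[Chapter 7]{H} for regularly varying tails. All these results start from an assumption on $F$ and deduce convergence.\medskip

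\noindent Converse results are known for normalized sums of non-negative i.i.d.\ variables $D_i$. The ratio $\max_i D_i/\sum_i D_i$ tends to 0 in probability if and only if the truncated mean is slowly varying \cite{OB}, and the same condition characterizes $\E[\sum_i D_i^2/(\sum_i D_i)^2]\to0$ \cite{FJT}. Breiman \cite{Br} conjectured that a non-degenerate limit law for a single randomly weighted mean $\sum_i Y_iD_i/\sum_i D_i$ forces the tail of the $D_i$ to vary regularly. See \cite{MZ,KM} for partial solutions, and \cite{Pav} for the present state of that problem, including a full proof announced by Lenzi. This suggests that the erased configuration model has a limiting degree distribution exactly in the regularly varying case.\medskip

\noindent Our aim is to answer both questions for every $F$. The guess just made turns out to be correct for the empirical degree distribution (Theorem \ref{th:emp}) and wrong for the degree of a random vertex. In the latter case there is one further family of distributions for which a limit exists, and there are no others (Theorem \ref{th:main}). The optimal form of the theorem in \cite{BDM} follows as Corollary \ref{cor}. Convergence under regular variation is essentially known from the work cited above. To our knowledge, the exceptional family and the necessity statements in the two theorems are new.\medskip

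\noindent Section 2 contains the model and the results. In Section 3 the degrees are expressed through a sampling problem. Section 4 treats the distributions for which a limit exists, and Section 5 contains some comments. The proof that no other distribution gives a limit is longer and is placed in the Appendix.

\section{The erased configuration model}

\noindent Let $D,D_1,D_2,\ldots$ be i.i.d.\ with distribution $F=\{p_k;k\ge0\}$. Vertex $v_i$, $i=1,\ldots,n$, receives $D_i$ stubs. If $L_n=\sum_{i\le n}D_i$ is odd, a uniformly chosen stub is discarded. The stubs are then paired uniformly at random, loops are deleted and multiple edges are merged. We assume throughout that $P(D\ge2)>0$, since otherwise no edge is ever erased.\medskip

\noindent Let $N_j^{(n)}$ be the number of vertices of degree $j$ in the final graph. The degree distribution is $F_n=\{p_j^{(n)};j\ge0\}$, where $p_j^{(n)}=\E[N_j^{(n)}]/n$. We say that $F_n$ converges if $p_j^{(n)}$ converges for every $j$. Since $F_n$ is stochastically smaller than $F$, the limit is then a probability distribution.

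\subsection{The degree distribution}

\noindent Two classes of distributions will appear. Write $\mu(x)=\E[\min\{D,x\}]$ for the truncated mean. For $\alpha\in[0,1]$, let $\RR_\alpha$ be the class of $F$ for which $\mu$ is regularly varying at infinity with index $1-\alpha$. For $\alpha<1$ this means that $1-F(x)$ is regularly varying with index $-\alpha$ \cite[Sections 1.5--1.7]{BGT}. The class $\RR_1$ contains all distributions with finite mean.\medskip

\noindent For $\alpha\in(0,1)$, let $\GG_\alpha$ be the class of $F$ that can be written as
\begin{equation}\label{eq:mix}
p_k=\sum_{m\ge m_0}w_m\,q^m(1-q^m)^{k-1}\quad\textrm{for all }k\ge1,
\end{equation}
where $q\in(0,1)$, $m_0$ is an integer with $q^{m_0}<2$, and the $w_m$ are real numbers with
\begin{equation}\label{eq:ratio}
w_{m+1}/w_m\to q^\alpha\quad\textrm{as }m\to\infty.
\end{equation}
Here $0^0=1$. Apart from finitely many terms, (\ref{eq:mix}) is a mixture of geometric distributions with success probabilities $q^m$. We show in Lemma \ref{le:G} that no member of $\GG_\alpha$ belongs to any of the classes $\RR_{\alpha'}$.\medskip

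\noindent Let $[x^k]$ denote the coefficient of $x^k$. For $\alpha\in(0,1]$, define $F^{[\alpha]}=\{p_j^{[\alpha]};j\ge0\}$ by $p_0^{[\alpha]}=p_0$ and
$$
p_j^{[\alpha]}=\sum_{k\ge j}p_k\,\frac{k}{j\alpha}\,[x^k]\big(1-(1-x)^\alpha\big)^j,\qquad j\ge1.
$$
In particular $F^{[1]}=F$. Let $F^{[0]}$ be the law of $\min\{D,1\}$.

\begin{theorem}\label{th:main} Let $F$ be arbitrary.
\begin{itemize}
\item[(a)] If $F\in\RR_\alpha$ for some $\alpha\in[0,1]$, or $F\in\GG_\alpha$ for some $\alpha\in(0,1)$, then $F_n\to F^{[\alpha]}$.
\item[(b)] In all other cases $F_n$ does not converge.
\end{itemize}
\end{theorem}

\noindent Part (a) is proved in Section 4 and part (b) in the Appendix. As an example, take $M$ with $P(M=m)=2^{-m}$, $m\ge1$, and let $D$ be geometric with success probability $4^{-M}$. Then $F\in\GG_{1/2}$. The tail of $F$ is not regularly varying, and yet $F_n$ converges. By (\ref{eq:Glimit}) below, the limit is the law of a geometric variable with success probability $2^{-M}$.

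\subsection{The empirical degree distribution}

\noindent We regard $N^{(n)}/n=\{N_j^{(n)}/n;j\ge0\}$ as a random element of $[0,1]^{\mathbb N}$ with the product topology. For this quantity there are no exceptional distributions.

\begin{theorem}\label{th:emp} The sequence $N^{(n)}/n$ converges in distribution if and only if $F\in\RR_\alpha$ for some $\alpha\in[0,1]$. Furthermore:
\begin{itemize}
\item[(a)] If $\alpha\in\{0,1\}$, then $N_j^{(n)}/n\to p_j^{[\alpha]}$ in probability for all $j$.
\item[(b)] If $\alpha\in(0,1)$, the limit is not deterministic. It is the conditional law, given $X$, of the number of distinct values in $D$ independent draws from $X$, where $X$ is Poisson--Dirichlet$(\alpha,0)$ and independent of $D$.
\end{itemize}
\end{theorem}

\noindent The proof is given in Section 4.

\begin{cor}\label{cor} The following are equivalent:
\begin{itemize}
\item[(a)] $F_n\to F$;
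\item[(b)] $N_j^{(n)}/n\to p_j$ in probability for all $j$;
\item[(c)] $\E[\min\{D,x\}]$ is slowly varying as $x\to\infty$.
\end{itemize}
\end{cor}

\noindent\textbf{Proof:} Theorem \ref{th:emp} shows that (c) implies (b), and (b) implies (a) by bounded convergence. For $\alpha<1$ we have $p_1^{[\alpha]}=\sum_{k\ge1}p_k\prod_{i=1}^{k-1}(1-\alpha/i)>p_1$. Hence (a) implies (c) by Theorem \ref{th:main}.\hfill$\Box$\medskip

\noindent The corollary by itself could also be derived from Lemma \ref{le:red} below and the criterion in \cite{FJT}. It covers infinite mean distributions such as the power law $p_k\sim ck^{-2}$ and the St.\ Petersburg distribution $p_{2^m}=2^{-m}$.

\section{Sampling stubs with replacement}

\noindent Given $\mathbf D=(D_1,\ldots,D_n)$, draw $k$ stubs independently and uniformly, and let $K_k^{(n)}$ be the number of distinct vertices that they belong to. We put $K_k^{(n)}=0$ if $L_n=0$. Define
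$$
Q_j^{(n)}=\sum_{k\ge0}p_kP\big(K_k^{(n)}=j\mid\mathbf D\big).
$$

\begin{lemma}\label{le:red} For every $F$ and $j$, we have $N_j^{(n)}/n-Q_j^{(n)}\to0$ in probability. Consequently $p_j^{(n)}-\sum_kp_kP(K_k^{(n)}=j)\to0$.
\end{lemma}

\noindent\textbf{Proof:} Fix $k\ge1$ and condition on $\mathbf D$, with $L=L_n>0$. Let $S$ be the ordered set of stubs of one or two vertices having $k$ stubs each, and put $r=|S|\le2k$. Call a list of $r$ stubs good if its entries are distinct and lie outside $S$. A given good list is the list of partners of $S$ with probability $\prod_{i=1}^r(L-2i+1)^{-1}$ if $L$ is even, and $\prod_{i=1}^r(L-2i+2)^{-1}$ if $L$ is odd. Both are at least $L^{-r}$. A list of $r$ independent uniform stubs is good with probability at least $1-6k^2/L$. The two lists can therefore be coupled so that they are equal and good with at least this probability.\medskip

\noindent For a vertex $a$ with $k$ stubs, let $I_a$ indicate that its final degree is $j$, and write $\pi=P(K_k^{(n)}=j\mid\mathbf D)$. By the coupling, the conditional expectations of $I_a$ and of $I_aI_b$, $a\ne b$, are within $6k^2/L$ of $\pi$ and $\pi^2$ respectively. Hence
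$$
\E\Big[\Big(\frac1n\sum_{a:D_a=k}(I_a-\pi)\Big)^2\,\Big|\,\mathbf D\Big]\le\frac1n+\frac{18k^2}{L_n},
$$
which tends to 0 almost surely. The proportion of vertices with $k$ stubs tends to $p_k$, and the case $k=0$ is trivial. Sum over $k\le M$. The remaining vertices form a proportion tending to $P(D>M)$, so letting $M\to\infty$ gives the first claim. The second follows by bounded convergence.\hfill$\Box$\medskip

\noindent In particular $p_0^{(n)}\to p_0$ for every $F$. To treat $j\ge1$, we introduce
$$
\Phi(s)=\E\big[1-e^{-sD}\big],\qquad \Phi_s(\lambda)=\frac{\Phi(s\lambda)}{\Phi(s)},\qquad\beta(s)=\frac{s\Phi'(s)}{\Phi(s)}=\Phi_s'(1)\in(0,1).
$$
The function $\Phi$ is a Bernstein function, that is, it has the form $a+b\lambda+\int(1-e^{-\lambda y})\nu(dy)$ with $a,b\ge0$ and $\nu$ a measure on $(0,\infty)$. This class is closed under pointwise limits and under composition \cite[Chapter 3]{SSV}.\medskip

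\noindent The functions $\Phi_s$ are analytic in the half-plane $\re\lambda>0$, where $|\Phi_s(\lambda)|\le4(1+|\lambda|)$. By Montel's theorem, every sequence $s\to0$ has a subsequence along which $\Phi_s$ and its derivatives converge locally uniformly. Let $\Omega$ be the set of all limits. Each $\Psi\in\Omega$ is a Bernstein function with $\min\{1,\lambda\}\le\Psi(\lambda)\le\max\{1,\lambda\}$ for $\lambda>0$. Since $\Phi(s)/s=\int e^{-sx}d\mu(x)$, Karamata's Tauberian theorem \cite[Theorem 1.7.1]{BGT} shows that
\begin{equation}\label{eq:RV}
F\in\RR_\alpha\quad\textrm{if and only if}\quad\Omega=\{\lambda\mapsto\lambda^\alpha\}.
\end{equation}

\noindent For a Bernstein function $\Psi$ and $j,k\ge1$, put
$$
a_{kj}^\Psi(s)=k\,[x^k]\big(\Psi(s)-\Psi(s-sx)\big)^j\ge0
$$
and, if $\Psi$ is not constant,
\begin{equation}\label{eq:h}
h_{kj}^\Psi(s)=\frac{a_{kj}^\Psi(s)}{s\,(\Psi^j)'(s)}=[x^{k-1}]\Big(1-\frac{\Psi(s-sx)}{\Psi(s)}\Big)^{j-1}\frac{\Psi'(s-sx)}{\Psi'(s)}.
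\end{equation}
The superscript is dropped when $\Psi=\Phi$.

\begin{lemma}\label{le:taub} Fix $j\ge1$.
\begin{itemize}
\item[(a)] If $\Phi(s)\le1/2$, then $\int_0^sa_{kj}(r)\,dr/r\le8\,j!\,\Phi(s)^j$ for all $k$.
\item[(b)] Let $\rho_k\ge0$ be summable and let $c\ge0$. Then $\sum_{k\ge1}\rho_kP(K_k^{(n)}=j)\to c$ if and only if
$$
\Phi(s)^{-j}\sum_{k\ge1}\rho_k\int_0^sa_{kj}(r)\frac{dr}r\to c\quad\textrm{as }s\to0.
$$
This holds in particular if $\sum_{k\ge1}\rho_kh_{kj}(s)\to c$ as $s\to0$.
\end{itemize}
\end{lemma}

\noindent\textbf{Proof:} We use the gamma integral that is standard for partitions generated by subordinators; see \cite[Chapter 4]{Pit}. When $L_n>0$,
$$
P\big(K_k^{(n)}=j\mid\mathbf D\big)=\frac{k!}{L_n^k}\,[x^k]\sum_{|J|=j}\prod_{i\in J}\big(e^{xD_i}-1\big),
$$
where $J$ runs over subsets of $\{1,\ldots,n\}$. Insert $k!/L_n^k=k\int_0^\infty s^{k-1}e^{-sL_n}ds$ and take expectations. Since $\E[(e^{sxD}-1)e^{-sD}]=\Phi(s)-\Phi(s-sx)$, we obtain
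\begin{equation}\label{eq:exact}
P\big(K_k^{(n)}=j\big)=\binom nj\int_0^\infty a_{kj}(s)\big(1-\Phi(s)\big)^{n-j}\frac{ds}s.
\end{equation}
For (a), take $n=j+\lceil1/\Phi(s)\rceil$. Then $\binom nj\ge\Phi(s)^{-j}/j!$ and $(1-\Phi(r))^{n-j}\ge1/8$ for $r\le s$, while the left side of (\ref{eq:exact}) is at most 1.\medskip

\noindent For (b), let $U$ be the image of the measure $\sum_k\rho_ka_{kj}(s)\,ds/s$ under the map $s\mapsto-\log(1-\Phi(s))$, and let $\widehat U$ be its Laplace transform. By (\ref{eq:exact}), the sum in question equals $\binom nj\widehat U(n-j)$. As $\widehat U$ is monotone, this tends to $c$ if and only if $t^j\widehat U(t)\to j!\,c$ as $t\to\infty$. By Karamata's theorem \cite[Theorem 1.7.1$'$]{BGT}, which includes the case $c=0$, this is equivalent to $U([0,y])/y^j\to c$ as $y\to0$. The equivalence in (b) follows because $-\log(1-\Phi(s))\sim\Phi(s)$. The last claim holds because $a_{kj}(r)\,dr/r=h_{kj}(r)\,d(\Phi(r)^j)$.\hfill$\Box$

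\section{Regular variation and geometric mixtures}

\begin{prop}\label{pr:R} If $F\in\RR_\alpha$, then $F_n\to F^{[\alpha]}$. For $k\ge1$, we have $P(K_k^{(n)}=k)\to1$ if $\alpha=1$, and $P(K_k^{(n)}=1)\to1$ if $\alpha=0$.
\end{prop}

\noindent\textbf{Proof:} If $\alpha>0$, then (\ref{eq:RV}) and (\ref{eq:h}) give, as $s\to0$,
$$
h_{kj}(s)\to[x^{k-1}]\big(1-(1-x)^\alpha\big)^{j-1}(1-x)^{\alpha-1}=\frac k{j\alpha}[x^k]\big(1-(1-x)^\alpha\big)^j.
$$
By Lemma \ref{le:taub}(b), $P(K_k^{(n)}=j)$ has the same limit. If $\alpha=0$, then $h_{22}(s)=\beta(s)\to0$, so $P(K_k^{(n)}\ge2)\le(k-1)P(K_2^{(n)}=2)\to0$. Now sum over $k$ and apply Lemma \ref{le:red}.\hfill$\Box$\medskip

\noindent For geometric mixtures it is convenient to use
$$
g(\tau)=1-\E\big[(1+\tau)^{-D}\big]=\Phi(\log(1+\tau)).
$$
This function is increasing and concave, and $g(\tau)\sim\Phi(\tau)$ as $\tau\to0$ by concavity of $\Phi$. If (\ref{eq:mix}) holds with $\sum|w_m|<\infty$, then summing geometric series gives
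\begin{equation}\label{eq:g}
g(\tau)=\sum_mw_m\frac\tau{\tau+q^m},
\end{equation}
where $w_m=0$ for $m<m_0$. For $q,\alpha\in(0,1)$, define the Bernstein function
$$
\Psi_*(\lambda)=\sum_{l\in\mathbb Z}q^{l\alpha}\frac\lambda{\lambda+q^l}.
$$
It satisfies $\Psi_*(q\lambda)=q^\alpha\Psi_*(\lambda)$.

\begin{lemma}\label{le:G} If $F\in\GG_\alpha$, then $\Phi(q^m\lambda)/w_m\to\Psi_*(\lambda)$ as $m\to\infty$, for all $\lambda>0$. Every $\Psi\in\Omega$ satisfies $\Psi(q\lambda)=q^\alpha\Psi(\lambda)$, and $\liminf_{s\to0}\beta(s)>0$. Moreover, $F\notin\RR_{\alpha'}$ for all $\alpha'$.
\end{lemma}

\noindent\textbf{Proof:} Take $0<\varepsilon<\min\{\alpha,1-\alpha\}$. By (\ref{eq:ratio}), there is a constant $C$ such that $|w_{m+l}/w_m|\le C\max\{q^{l(\alpha-\varepsilon)},q^{l(\alpha+\varepsilon)}\}$ for all large $m$ and all $l$. Hence (\ref{eq:g}) and dominated convergence give
$$
\frac{g(q^m\lambda)}{w_m}=\sum_l\frac{w_{m+l}}{w_m}\,\frac\lambda{\lambda+q^l}\to\Psi_*(\lambda).
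$$
This proves the first claim. The convergence is locally uniform by monotonicity, so $\Omega$ consists of the functions $\Psi_*(r\lambda)/\Psi_*(r)$ with $q\le r\le1$. These have the stated scaling property and a positive derivative. None of them is a power of $\lambda$, because $\Psi_*$ has poles at the points $-q^l$. The last claim now follows from (\ref{eq:RV}).\hfill$\Box$

\begin{prop}\label{pr:G} If $F\in\GG_\alpha$, then $F_n\to F^{[\alpha]}$, and
\begin{equation}\label{eq:Glimit}
p_j^{[\alpha]}=\sum_mw_m\,q^{m\alpha}(1-q^{m\alpha})^{j-1},\qquad j\ge1.
\end{equation}
\end{prop}

\noindent\textbf{Proof:} The power series in (\ref{eq:h}) converges for $|x|<1$. Evaluating it at $x=1-q^m$ and using (\ref{eq:mix}), we get
$$
\sum_{k\ge1}p_kh_{kj}(s)=\sum_mw_m\Big(1-\frac{\Phi(q^ms)}{\Phi(s)}\Big)^{j-1}\frac{q^m\Phi'(q^ms)}{\Phi'(s)}.
$$
For $m\ge0$, the factor multiplying $w_m$ lies in $[0,1/\beta(s)]$, since $q^ms\Phi'(q^ms)\le\Phi(q^ms)\le\Phi(s)$. Only finitely many $m$ are negative. This justifies the change in the order of summation, and by Lemma \ref{le:G} it also allows us to let $s\to0$ term by term. Every $\Psi\in\Omega$ has $\Psi(q^m)=q^{m\alpha}$ and $q^m\Psi'(q^m)/\Psi'(1)=q^{m\alpha}$. The sum therefore tends to the right side of (\ref{eq:Glimit}), and so does $p_j^{(n)}$ by Lemmas \ref{le:red} and \ref{le:taub}. The same calculation with $s^\alpha$ in place of $\Phi(s)$ shows that this number is $p_j^{[\alpha]}$.\hfill$\Box$\medskip

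\noindent Propositions \ref{pr:R} and \ref{pr:G} together prove Theorem \ref{th:main}(a).\medskip

\noindent\textbf{Proof of Theorem \ref{th:emp}:} If $N^{(n)}/n$ converges in distribution, then $F_n$ converges. By Theorem \ref{th:main}, it is thus enough to prove (a) and (b), and to show that convergence fails for $F\in\GG_\alpha$. Part (a) follows from Lemma \ref{le:red} and the last statement of Proposition \ref{pr:R}.\medskip

\noindent For the rest we recall a standard limit. Suppose that, along some sequence of values of $n$,
$$
n\Phi(s_n\lambda)\to t\Psi(\lambda)=t\int(1-e^{-\lambda y})\nu(dy)\quad\textrm{for all }\lambda>0,
$$
where $t>0$ and $\nu$ is infinite and has no atoms. Write $\bar\nu(y)=\nu(y,\infty)$. Let $\sigma_t$ be the sum of the points of a Poisson process with intensity $t\nu$, and let $X(t)=(X_1(t),X_2(t),\ldots)$ be these points, ranked in decreasing order and divided by $\sigma_t$.\medskip

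\noindent The continuity theorem for Laplace transforms gives $n\E[\min\{s_nD,y\}]\to t\int_0^y\bar\nu$. By concavity in $y$, it follows that $nP(s_nD>y)\to t\bar\nu(y)$. The second limit shows that the points $s_nD_i$ converge to the Poisson process \cite[Proposition 3.21]{Res}. The first shows that the points below a small level $y$ have a small expected sum. Hence the ranked sequence $(D_i/L_n)$ converges in distribution to $X(t)$ in $\ell^1$. Each $Q_j^{(n)}$ is a fixed $\ell^1$-continuous function of this sequence. By Lemma \ref{le:red}, $N^{(n)}/n$ therefore converges in distribution to the conditional law of the number of distinct values in $D$ draws from $X(t)$.\medskip

\noindent In particular, $1-p_0-N_1^{(n)}/n$ converges in distribution to
$$
\Delta_t=\sum_{k\ge1}p_k\Big(1-\sum_iX_i(t)^k\Big).
$$
Put $W_t=1/X_1(t)-1>0$ and $g_-(\tau)=\sum_{k\ge1}p_k(1-(1+\tau)^{1-k})$. The function $g_-$ is strictly increasing, with $g_-(0)=0$ and $g_-(\tau)\ge g(\tau)-\tau$. Since $X_1^k\le\sum_iX_i^k\le X_1^{k-1}$, we have
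\begin{equation}\label{eq:sand}
g_-(W_t)\le\Delta_t\le g(W_t).
\end{equation}
For $\varepsilon<1$, at most one Poisson point exceeds $1/\varepsilon$ times the sum of the others. Mecke's formula therefore gives
\begin{equation}\label{eq:mecke}
P(W_t<\varepsilon)=t\,\E[\bar\nu(\sigma_t/\varepsilon)].
\end{equation}

\noindent If $F\in\RR_\alpha$ with $0<\alpha<1$, take $n\Phi(s_n)=1$, $t=1$ and $\Psi(\lambda)=\lambda^\alpha$. Then $X(1)$ is Poisson--Dirichlet$(\alpha,0)$ \cite{PY}. By (\ref{eq:sand}) and (\ref{eq:mecke}), $\Delta_1$ is positive and takes arbitrarily small values with positive probability, so it is not constant. This proves (b).\medskip

\noindent Now let $F\in\GG_\alpha$. By Lemma \ref{le:G}, for every $t>0$ the limit above holds along $n=\lfloor t/w_m\rfloor$, with $s_n=q^m$, $\Psi=\Psi_*$ and $\bar\nu(y)=\sum_lq^{l\alpha}e^{-q^ly}$. Equation (\ref{eq:mecke}) becomes
$$
P(W_t<\varepsilon)=\frac{H(t\Psi_*(1/\varepsilon))}{\Psi_*(1/\varepsilon)},\qquad\textrm{where }H(x)=x\sum_{l\in\mathbb Z}q^{l\alpha}e^{-xq^{l\alpha}}.
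$$
The function $H$ is continuous, and $H(q^\alpha x)=H(x)$. Suppose that $N_1^{(n)}/n$ converges in distribution, so that the law of $\Delta_t$ does not depend on $t$. Fix $b>1$. By Lemma \ref{le:G}, as $\varepsilon\to0$ we have $g(\varepsilon)/\varepsilon\to\infty$ and $\liminf g(b\varepsilon)/g(\varepsilon)>1$. Thus $g(\varepsilon)<g_-(b\varepsilon)$ for small $\varepsilon$, and (\ref{eq:sand}) yields, for all $t,t'>0$,
$$
P(W_t<\varepsilon)\le P(\Delta_t\le g(\varepsilon))=P(\Delta_{t'}\le g(\varepsilon))\le P(W_{t'}<b\varepsilon).
$$
Taking $\varepsilon=q^m$ with $m$ large, we obtain
$$
\frac{H(t\Psi_*(1))}{\Psi_*(1)}\le\frac{H(t'\Psi_*(1/b))}{\Psi_*(1/b)}.
$$
Letting $b\downarrow1$ shows that $H$ is constant. But $H(x)/x$ is the Laplace transform of a non-zero discrete measure, whereas $1/x$ is the transform of Lebesgue measure. This is a contradiction.\hfill$\Box$

\section{Concluding comments}

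\noindent The results divide the stub distributions into four groups. On $\RR_1$ the method produces the prescribed distribution. On $\RR_\alpha$ with $\alpha<1$ it produces a different one, and the empirical distribution also has a limit in law. On $\GG_\alpha$ the expected proportions $p_j^{(n)}$ converge, although the proportion of vertices of degree 1 has no limit in law. For all remaining $F$, even the expected proportions fail to converge.\medskip

\noindent The existence of $\lim F_n$ is not a property of the tail of $F$. Take the example in Section 2.1 and move a small mass $\varepsilon$ from the point 1 to the point 2. The tail is unchanged, so the new distribution is in no class $\RR_\alpha$. The function $g$ changes by $\varepsilon((1+\tau)^{-1}-(1+\tau)^{-2})$ and acquires a double pole at $-1$, while (\ref{eq:g}) allows only simple poles there. The new distribution is thus in no class $\GG_\alpha$ either, and $F_n$ no longer converges. We have not studied rates of convergence.

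\section*{Appendix}

\noindent\textbf{Proof of Theorem \ref{th:main}(b):} Assume that $p_j^{(n)}\to c_j$ for every $j$. We must show that $F$ belongs to some $\RR_\alpha$ or $\GG_\alpha$. As is usual for Mercerian theorems \cite[Chapter 5]{BGT}, we derive a convolution equation for the limits $\Psi\in\Omega$ and analyze it with Fourier transforms. A single such equation would allow oscillating solutions. We therefore combine the equations for all $j$ into one equation for each power $\Psi^\eta$, $0<\eta<1$. Passing to $\Psi^\eta$ corresponds to coagulating a random partition by a stable subordinator, an operation described in \cite[Chapter 5]{Pit}.\medskip

\noindent By Lemmas \ref{le:red} and \ref{le:taub}(b), for every $j\ge1$,
\begin{equation}\label{eq:start}
\Phi(s)^{-j}\sum_{k\ge1}p_k\int_0^sa_{kj}(r)\frac{dr}r\to c_j\quad\textrm{as }s\to0.
\end{equation}
Let $T_k$ denote a Gamma$(k,1)$ variable, independent of $D$. If $\Psi(r)=\int(1-e^{-ry})\nu(dy)$, then $a_{k1}^\Psi(r)=\int(ry)^ke^{-ry}\nu(dy)/(k-1)!$, and hence
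\begin{equation}\label{eq:gam}
\int_0^sa_{k1}^\Psi(r)\frac{dr}r=\int P(T_k\le sy)\,\nu(dy).
\end{equation}

\noindent\textbf{Step 1: The extreme cases.} For $\Psi=\Phi$, the right side of (\ref{eq:gam}) is
$$
P(T_k\le sD)=\Phi(s)-\sum_{i=1}^{k-1}[x^i]\big(\Phi(s)-\Phi(s-sx)\big),
$$
which lies in $[0,\Phi(s)]$. By (\ref{eq:start}) with $j=1$ and dominated convergence, every $\Psi\in\Omega$ satisfies
$$
c_1=\sum_{k\ge1}p_k\Big(1-\sum_{i=1}^{k-1}\pi_i\Big),\qquad\textrm{where }\pi_i=[x^i]\big(1-\Psi(1-x)\big).
$$
Here $\pi_i\ge0$, $\sum_i\pi_i=1-\Psi(0+)\le1$ and $\pi_1=\Psi'(1)$. Recall also that $p_k>0$ for some $k\ge2$.\medskip

\noindent If $\Psi'(1)=0$ for one $\Psi\in\Omega$, then this $\Psi$ is constant and $c_1=1-p_0$. This forces $\pi_1=0$ for all $\Psi\in\Omega$, so $F\in\RR_0$. If $\Psi'(1)=1$ for one $\Psi\in\Omega$, then $c_1=p_1$. This forces $\sum_{i<k}\pi_i=1$ for some $k$ and all $\Psi\in\Omega$. Each $\Psi$ is then a polynomial that vanishes at 0 and grows at most linearly, so $\Psi(\lambda)=\lambda$ and $F\in\RR_1$.\medskip

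\noindent From now on we exclude these two cases. All limit points of $\beta(s)$ as $s\to0$ then lie in $(0,1)$, so there is a $\delta>0$ with
\begin{equation}\label{eq:delta}
\delta\le\beta(s)\le1-\delta\quad\textrm{for }0<s\le2.
\end{equation}
It follows that $\delta\le r\Psi'(r)/\Psi(r)\le1-\delta$ for all $r>0$ and $\Psi\in\Omega$. Also $\Phi(s)\le s^\delta$ for $s\le1$, so $P(D>x)=O(x^{-\delta})$.\medskip

\noindent\textbf{Step 2: A family of convolution equations.} Fix $\Psi\in\Omega$, and let $s\to0$ along a sequence with $\Phi_s\to\Psi$. Then $a_{kj}(sr)/\Phi(s)^j\to a_{kj}^\Psi(r)$ locally uniformly in $r>0$. Apply (\ref{eq:start}) at $sr_1$ and $sr_2$, where $0<r_1<r_2$, and use Lemma \ref{le:taub}(a) to pass to the limit in the sum over $k$. This gives
$$
\int_{r_1}^{r_2}\sum_{k\ge1}p_ka_{kj}^\Psi(r)\frac{dr}r=c_j\big(\Psi(r_2)^j-\Psi(r_1)^j\big).
$$
Hence, for almost all $r>0$ and all $j\ge1$,
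\begin{equation}\label{eq:point}
\sum_{k\ge1}p_ka_{kj}^\Psi(r)=c_j\,j\,\Psi(r)^{j-1}r\Psi'(r).
\end{equation}
Define the polynomials
$$
\gamma_j(z)=\prod_{i=1}^{j-1}(1-z/i)=[x^{j-1}](1-x)^{z-1}.
$$
For $0<\eta<1$ we have $1-(1-x)^\eta=\sum_{j\ge1}(\eta/j)\gamma_j(\eta)x^j$, with positive coefficients. Multiply (\ref{eq:point}) by $(\eta/j)\gamma_j(\eta)\Psi(r)^{\eta-j}$ and sum over $j$. The result is
$$
\sum_{k\ge1}p_ka_{k1}^{\Psi^\eta}(r)=(1-p_0)C(\eta)\,r(\Psi^\eta)'(r),\qquad\textrm{where }C(\eta)=\frac{\sum_{j\ge1}c_j\gamma_j(\eta)}{1-p_0}.
$$
Note that $C(\eta)$ does not depend on $\Psi$.\medskip

\noindent The Bernstein function $\Psi^\eta$ vanishes at 0 and is $o(r)$ at infinity, so $\Psi(r)^\eta=\int(1-e^{-ry})\nu_\eta(dy)$ for some measure $\nu_\eta$. Integrating and using (\ref{eq:gam}), we find that
$$
\sum_{k\ge1}p_k\int P(T_k\le sy)\,\nu_\eta(dy)=(1-p_0)C(\eta)\Psi(s)^\eta\quad\textrm{for all }s>0.
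$$
Replace $s$ by $s/T$, where $T$ is an independent standard exponential variable, and take expectations. Since $P(T_k\le sy/T)=\E[1-e^{-sy/T_k}]$, we arrive at
$$
\sum_{k\ge1}p_k\E\big[\Psi(s/T_k)^\eta\big]=(1-p_0)C(\eta)\E\big[\Psi(s/T)^\eta\big].
$$
Let $D^+$ be $D$ conditioned on $D\ge1$, and put $A=-\log T_{D^+}$, $B=-\log T$ and $u(y)=\log\Psi(e^y)$. Then $u(0)=0$, $\delta\le u'\le1-\delta$ and
\begin{equation}\label{eq:master}
\E\big[e^{\eta u(y+A)}\big]=C(\eta)\,\E\big[e^{\eta u(y+B)}\big]\quad\textrm{for all }y\in\mathbb R,\ 0<\eta<1.
\end{equation}

\noindent Finally, define $R(z)=\E[\gamma_{D^+}(z)]$. We have $\gamma_k(z)=O(k^{-\re z})$ locally uniformly in $z$, so $R$ is analytic for $\re z>-\delta$. It is strictly decreasing on $[0,1]$, with $R(0)=1$. From $\E[T_k^{-z}]=\Gamma(1-z)\gamma_k(z)$ we get
\begin{equation}\label{eq:mellin}
\E[e^{zA}]=\Gamma(1-z)R(z),\qquad\E[e^{zB}]=\Gamma(1-z)\qquad(-\delta<\re z<1).
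\end{equation}
In particular, both sides of (\ref{eq:master}) are finite.\medskip

\noindent\textbf{Step 3: The spectrum of $u'$ is discrete.} Take logarithms in (\ref{eq:master}), divide by $\eta$ and let $\eta\downarrow0$. Since $|u(y)|\le|y|$ and $A$ and $B$ have exponential moments, we find that $\E[u(y+A)]-\E[u(y+B)]$ does not depend on $y$. Differentiating gives $u'*f=0$, where $f\in L^1$ is the difference of the densities of $-A$ and $-B$. By (\ref{eq:mellin}),
$$
\widehat f(\theta)=\int e^{-i\theta y}f(y)\,dy=\Gamma(1-i\theta)\big(R(i\theta)-1\big).
$$
If a bounded function is annihilated by convolution with $f\in L^1$, then its distributional Fourier transform is supported in the zero set of $\widehat f$ \cite[Theorem 9.3]{Ru}. So the transform of $u'$ is supported in $Z=\{\theta\in\mathbb R:R(i\theta)=1\}$. This set contains 0, and it has no accumulation point because $R$ is analytic and not constant.\medskip

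\noindent For $\theta\in Z$, choose a Schwartz function $\chi_\theta$ whose Fourier transform equals 1 near $\theta$ and has compact support containing no other point of $Z$. The transform of $u'*\chi_\theta$ is supported in $\{\theta\}$, so $u'*\chi_\theta$ is a polynomial times $e^{i\theta y}$. Being bounded, it equals $b_\theta e^{i\theta y}$ for some constant $b_\theta$. Thus
\begin{equation}\label{eq:spec}
\widehat{u'}=2\pi\sum_{\theta\in Z}b_\theta\,\delta_\theta,
\end{equation}
where $\delta_\theta$ is a unit point mass. Put $\alpha=b_0$. The function $u*\chi_0$ has constant derivative $\alpha$, and $u-u*\chi_0$ is bounded because $u$ is Lipschitz and $\int\chi_0=1$. Hence
$$
v(y)=u(y)-\alpha y
$$
is bounded. It follows that $\alpha$ is real and $\delta\le\alpha\le1-\delta$.\medskip

\noindent\textbf{Step 4: Every frequency of $u'$ is a period of $R$.} For bounded continuous $\phi$, let $\MM[\phi]$ be the limit of $(2N)^{-1}\int_{-N}^N\phi(y)\,dy$ along a fixed non-principal ultrafilter on the positive integers. This is a bounded positive linear functional. For every finite complex measure $\rho$,
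\begin{equation}\label{eq:mean}
\MM\Big[e^{-i\theta y}\int\phi(y+a)\rho(da)\Big]=\MM\big[e^{-i\theta y}\phi(y)\big]\int e^{i\theta a}\rho(da),
\end{equation}
since the difference of the corresponding finite averages tends to 0 by dominated convergence. As $v$ is bounded, $M_\theta(\eta)=\MM[e^{-i\theta y}e^{\eta v(y)}]$ is an entire function of $\eta$.\medskip

\noindent Write (\ref{eq:master}) as
$$
\E\big[e^{\alpha\eta A}e^{\eta v(y+A)}\big]=C(\eta)\,\E\big[e^{\alpha\eta B}e^{\eta v(y+B)}\big],
$$
multiply by $e^{-i\theta y}$ and apply $\MM$. By (\ref{eq:mean}) and (\ref{eq:mellin}), and since the gamma function has no zeros,
\begin{equation}\label{eq:key}
M_\theta(\eta)\big(R(\alpha\eta+i\theta)-C(\eta)\big)=0\quad\textrm{for all }\theta\in\mathbb R,\ 0<\eta<1.
\end{equation}
Since $M_0(\eta)>0$, we get $C(\eta)=R(\alpha\eta)$. As $R$ is strictly decreasing on $[0,1]$, the number $\alpha$ is therefore the same for all $\Psi\in\Omega$.\medskip

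\noindent Next let $\theta\in Z\setminus\{0\}$ with $b_\theta\ne0$. Integration by parts and (\ref{eq:mean}) give
$$
i\theta M_\theta'(0)=i\theta\,\MM[e^{-i\theta y}v]=\MM[e^{-i\theta y}u']=\MM\big[e^{-i\theta y}(u'*\chi_\theta)\big]=b_\theta\ne0.
$$
So $M_\theta(\eta)\ne0$ for all small $\eta>0$, and for these $\eta$ equation (\ref{eq:key}) shows that $R(\alpha\eta+i\theta)=R(\alpha\eta)$. By analyticity, $R(z+i\theta)=R(z)$ on the whole half-plane $\re z>-\delta$.\medskip

\noindent The real numbers $\theta$ such that $i\theta$ is a period of $R$ form a group $\Theta$, which depends only on $F$. It is contained in $Z$, so either $\Theta=\{0\}$ or $\Theta=\theta_0\mathbb Z$ with $\theta_0>0$. We have just shown that only points of $\Theta$ contribute to (\ref{eq:spec}). If $\Theta=\{0\}$, then $u'=\alpha$ and $\Psi(\lambda)=\lambda^\alpha$ for every $\Psi\in\Omega$, so $F\in\RR_\alpha$ and we are done.\medskip

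\noindent Assume from now on that $\Theta=\theta_0\mathbb Z$, and put $q=e^{-2\pi/\theta_0}$. By (\ref{eq:spec}), $u'$ has period $2\pi/\theta_0$. So does $v$, since it is bounded. This means that
\begin{equation}\label{eq:semi}
\Psi(q\lambda)=q^\alpha\Psi(\lambda)\quad\textrm{for all }\lambda>0,\ \Psi\in\Omega.
\end{equation}
We show that $F\in\GG_\alpha$.\medskip

\noindent\textbf{Step 5: Proof of (\ref{eq:mix}).} By periodicity, $R$ is an analytic function of $\zeta=q^z$ in the punctured disc $0<|\zeta|<q^{-\delta}$. It has a Laurent expansion
$$
(1-p_0)R(z)=\sum_{m\in\mathbb Z}w_mq^{mz},
$$
which converges absolutely for $\re z>-\delta$. In particular $\sum|w_m|<\infty$. The $w_m$ are real because $R$ is real on the real axis.\medskip

\noindent For $\re z\ge1$ and $|x|<1$ we have $|(1-x)^{z-1}|\le2^{\re z}e^{\pi|\mathrm{Im}\,z|/2}$. By Cauchy's estimate, the same bound holds for every $|\gamma_k(z)|$, and hence for $|R(z)|$. Integrating over one period, we get $|w_m|q^{my}\le2^ye^{\pi\theta_0/2}$ for all $y\ge1$. Therefore $w_m=0$ whenever $q^m>2$.\medskip

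\noindent For integers $l\ge0$ we have $\gamma_k(l+1)=(-1)^{k-1}\binom l{k-1}$. Binomial inversion now gives
$$
p_k=(1-p_0)\sum_{l=0}^{k-1}(-1)^l\binom{k-1}lR(l+1)=\sum_mw_mq^m(1-q^m)^{k-1}.
$$
As $k\to\infty$, both $p_k$ and the sum of the terms with $q^m<2$ tend to 0. A term with $q^m=2$ must therefore vanish. This proves (\ref{eq:mix}), and with it (\ref{eq:g}).\medskip

\noindent\textbf{Step 6: Proof of (\ref{eq:ratio}).} The $w_m$ may have either sign, so we recover them from $g$ by an inversion formula. Let
$$
J(\lambda)=e^{-(\log\lambda)^2}\,\frac{\sin(\pi\log\lambda/\log q)}{\pi\log\lambda/\log q}.
$$
This is an entire function of $\log\lambda$, and $J(\lambda)=O(e^{-(\log|\lambda|)^2})$ for $|\arg\lambda|\le\pi$. Also $J(1)=1$, and $J(q^l)=0$ for all integers $l\ne0$. Cauchy's formula in the plane cut along the negative axis gives, for $\lambda>0$,
$$
J(\lambda)=\int_0^\infty\frac{\kappa(\tau)}{\tau+\lambda}\,d\tau,\qquad\kappa(\tau)=\frac{J(\tau e^{-i\pi})-J(\tau e^{i\pi})}{2\pi i}=O\big(e^{-(\log\tau)^2}\big).
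$$
By (\ref{eq:g}) and Fubini's theorem,
\begin{equation}\label{eq:inv}
\int_0^\infty g(q^m\tau)\kappa(\tau)\frac{d\tau}\tau=\sum_lw_{m+l}J(q^l)=w_m.
\end{equation}
Concavity gives $g(s\tau)\le g(s)\max\{1,\tau\}$, so $|w_m|\le C_1g(q^m)$ for some constant $C_1$. The ratio $g/\Phi$ is bounded away from 0 and infinity on $(0,2]$, and $w_m=0$ unless $q^m<2$. Using (\ref{eq:delta}), we conclude that there is a constant $C_2$ with
\begin{equation}\label{eq:dom}
\frac{|w_{m+l}|}{g(q^m)}\le C_2\max\{q^{l\delta},q^{l(1-\delta)}\}\quad\textrm{for all }m\ge0,\ l\in\mathbb Z.
\end{equation}

\noindent Let $m\to\infty$ along any subsequence for which $\Phi_{q^m}$ converges, say to $\Psi$. Then $g(q^m\tau)/g(q^m)\to\Psi(\tau)$ for every $\tau>0$. By (\ref{eq:inv}), dominated convergence and (\ref{eq:semi}), for each fixed $l$,
$$
\frac{w_{m+l}}{g(q^m)}\to\int_0^\infty\Psi(q^l\tau)\kappa(\tau)\frac{d\tau}\tau=q^{l\alpha}\omega,\qquad\textrm{where }\omega=\int_0^\infty\Psi(\tau)\kappa(\tau)\frac{d\tau}\tau.
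$$
On the other hand, (\ref{eq:g}) and (\ref{eq:dom}) show that
$$
1=\sum_l\frac{w_{m+l}}{g(q^m)}\,\frac1{1+q^l}\to\omega\,\Psi_*(1).
$$
Thus $\omega\ne0$, and $w_{m+1}/w_m\to q^\alpha$ along the subsequence. Every sequence of values $m\to\infty$ contains such a subsequence, so (\ref{eq:ratio}) holds and $F\in\GG_\alpha$.\hfill$\Box$

\end{document}
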